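\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPsi}{\mathcal{P}_{\mathrm{si}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sint}{int}

\begin{document}

\title{The Rate Penalty of Finite Windows\\ in Semiconstrained Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elishco, Meyerovitch, and Schwartz showed that the capacity of a convex full-dimensional semiconstrained system can be approached by fully constrained systems, for instance by enforcing the semiconstraints in every window of length $m$. We determine how fast. The sliding-window system loses $(\kappa+o(1))m^{-2/3}$ nats per symbol, where $\kappa$ is given by an eigenvalue problem. If the boundary is smooth at the maxentropic measure, then $\kappa=\frac12(9\pi^2V)^{1/3}$, where $V$ is the varentropy of that measure. We then show that this construction is not optimal, and find the optimum. The best system defined by forbidden words of length $m$ has the same rate as the set of admissible words of length $m$, up to $O(\ln\ln m/m)$. Under one binding semiconstraint it therefore loses $(\frac12+o(1))\ln m/m$. We also determine this optimum for every closed convex semiconstrained system, with no fatness assumption.
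\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{classical} constrained system either allows a pattern or bans it. A semiconstrained system (SCS) is more flexible: it specifies a set $\Gamma$ in which the empirical distribution of the length-$k$ patterns of a word must lie \cite{EMS16}. Cost constraints \cite{KN96} and weight constraints are of this kind. The price is that the admissible words usually do not form a regular language, so the standard encoder constructions \cite{LM95} do not apply to them.

Elishco, Meyerovitch, and Schwartz \cite{EMS18} overcame this by placing fully constrained systems inside the SCS. For closed, convex, fat $\Gamma$ they proved that such systems come arbitrarily close to the capacity $C$ of the SCS. In particular, if $N_m(\Gamma)$ is the set of words all of whose length-$m$ subwords are admissible, then $\limsup_m\ccap(N_m(\Gamma))=C$. They left open the bounds and trade-offs for parameters such as memory.

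The size of the gap has been studied mainly for a binary weight constraint. There $N_m(\Gamma)$ is the sliding-window constraint used in phase-change memories and in energy harvesting \cite{QYS13,TMV18,NCI20}. Tandon, Motani, and Varshney \cite{TMV18} bound its capacity from above by the rate of blocks of length $m$, and from below by the rate of shorter blocks. Their lower bound, like that of \cite{EMS18}, uses blocks of length about $\sqrt m$. Up to logarithmic factors, this places the gap between $m^{-1}$ and $m^{-1/2}$. Block codes are better understood. Their logarithmic redundancy is known from distribution matching \cite{SG17,Kra21}, and capacity-achieving block codes for weak constraints were recently given in \cite{MJKL26}. We know of no earlier determination of the order of the gap, either for $N_m(\Gamma)$ or for the best system with a given window.

In this work we answer both questions. First, for closed convex $\Gamma$ with a shift-invariant interior point,
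\[
\ccap(N_m(\Gamma))=C-(\kappa+o(1))\,m^{-2/3}
\]
(Theorem~\ref{th:window}). The constant $\kappa$ is positive unless $C$ is the unconstrained capacity. When the boundary of $\Gamma$ is smooth at the maxentropic measure, $\kappa=\frac12(9\pi^2V)^{1/3}$, where $V$ is the varentropy.

Second, let $\ccap_m^\subseteq(\Gamma)$ be the largest capacity of a system that is defined by forbidden words of length $m$ and is eventually contained in the SCS. Then
\[
\ccap_m^\subseteq(\Gamma)=\frac1m\ln|\cB_m(\Gamma)|+O\Big(\frac{\ln\ln m}{m}\Big),
\]
where $\cB_m(\Gamma)$ is the set of admissible words of length $m$ (Theorem~\ref{th:opt}). Both inequalities need proof, since the windows of such a system need not be admissible, and the system has no access to block boundaries. Third, we remove the assumption of an interior point and determine $\ccap_m^\subseteq(\Gamma)$ to the same precision for every closed convex $\Gamma$ (Theorem~\ref{th:all}).

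Several of our tools are borrowed. Cutting a moving sum into rows, so that a barrier becomes a non-intersection condition, goes back to Naus \cite{Nau65} and Shepp \cite{She71}, who applied the Karlin--McGregor formula \cite{KM59}. The cost of keeping many lines apart is familiar from \cite{PT79} and from non-colliding motions on a circle \cite{HW96}. Cube-root scaling is typical of walks under an area tilt \cite{IVW18}. We also use IMS localization \cite{CFKS87}, and markers in the manner of prefix-synchronized codes \cite{Gil60}.

Section~\ref{sec:prelim} sets up notation and describes the maxentropic chain. Section~\ref{sec:window} analyzes the sliding-window system. Section~\ref{sec:opt} treats optimal systems and ends with examples. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Semiconstrained and Fully Constrained Systems}

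We follow the notation of \cite{EMS18}, except that logarithms are natural. Fix a finite alphabet $\Sigma$ and $k\geq1$. For a word $\omega$, let $\fr^k_\omega\in\cP(\Sigma^k)$ be the empirical distribution of its $|\omega|-k+1$ subwords of length $k$. An SCS is a set $\Gamma\subseteq\cP(\Sigma^k)$. Its admissible words are $\cB(\Gamma)=\{\omega:\fr^k_\omega\in\Gamma\}$, and $\cB_m(\Gamma)=\cB(\Gamma)\cap\Sigma^m$. The capacity of $S\subseteq\Sigma^*$ is $\ccap(S)=\limsup_t\frac1t\ln|S\cap\Sigma^t|$. We say that $S$ is \emph{eventually contained} in $S'$, and write $S\subseteq^eS'$, if $S\setminus S'$ is finite.

\begin{definition}
A \emph{fully constrained system with window $m$} is the set of words that avoid a given list of words of length $m\geq k$. The system with list $\Sigma^m\setminus\cB_m(\Gamma)$ is denoted $N_m(\Gamma)$. We let $\ccap_m^\subseteq(\Gamma)$ be the largest capacity of a system $S$ with window $m$ such that $S\subseteq^e\cB(\Gamma)$.
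\end{definition}

A non-empty set $\cD\subseteq\Sigma^k$ defines a graph $G_\cD$, in which each $\phi\in\cD$ is an edge from its $(k-1)$-prefix $s(\phi)$ to its $(k-1)$-suffix. We identify a path of $t$ edges with the word of length $t+k-1$ that it spells. Throughout,
\[
n=m-k+1
\]
is the number of edges in a window. A path $\gamma$ has length $|\gamma|$, counted in edges, and \emph{count vector} $\nu(\gamma)\in\Z^\cD$. It is admissible when $\nu(\gamma)/|\gamma|\in\Gamma$. A vector in $\R^\cD$ is \emph{shift invariant} if inflow equals outflow at every vertex. The shift-invariant measures on $\cD$ form the set $\cPsi(\cD)$.

\begin{definition}
A set $\Gamma\subseteq\cP(\cD)$ is \emph{solid on $\cD$} if $G_\cD$ is strongly connected and $\Gamma$ has a shift-invariant interior point. The interior is taken in the hyperplane $\{\eta\in\R^\cD:\sum_\phi\eta(\phi)=1\}$.
\end{definition}

For $\cD=\Sigma^k$, solidity says that $\Gamma$ still contains a shift-invariant measure after being slightly shrunk. This is the form of fatness that the proofs in \cite{EMS18} use. Fatness relative to $\cPsi(\Sigma^k)$ alone would not suffice: for $k\geq2$ and $\Gamma=\cPsi(\Sigma^k)$, every window must be a closed path, and $\ccap(N_m(\Gamma))=0$. Smaller sets $\cD$ allow zero constraints to be mixed with semiconstraints.

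Until Section~\ref{sec:all} we assume that \emph{$\Gamma$ is closed, convex, and solid on $\cD$, and that $G_\cD$ is not a single cycle}. The letter $c$ denotes positive constants that depend only on $\Gamma$ and may change between occurrences. Numbered constants $c_1,c_2,\dots$ stay fixed.

\subsection{The Maxentropic Chain}

For $\eta\in\cP(\cD)$ and a vertex $a$, let $\eta(a)$ be the mass of the edges leaving $a$. Put
\[
h(\eta)=-\sum_{\phi\in\cD}\eta(\phi)\ln\frac{\eta(\phi)}{\eta(s(\phi))},\qquad
C=\max_{\eta\in\Gamma\cap\cPsi(\cD)}h(\eta).
\]
The number $C$ equals $\ccap(\cB(\Gamma))$; see \cite{EMS16} or Lemma~\ref{lem:block} below. Let $\eta^*$ attain the maximum.

\begin{lemma}
\label{lem:chain}
The measure $\eta^*$ is the stationary edge distribution of a Markov chain on $G_\cD$ with positive transition probabilities $P(\phi)$. The linear functional $u(z)=\sum_\phi z(\phi)\ln P(\phi)$ satisfies $u(\eta-\eta^*)\geq0$ for all $\eta\in\Gamma\cap\cPsi(\cD)$.
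\end{lemma}

\begin{IEEEproof}
The function $h$ is concave, and the relative interiors of $\Gamma$ and $\cPsi(\cD)$ meet. By convex duality \cite[Theorem~27.4]{Roc70}, there is $f\in\R^\cD$ such that $\eta^*$ maximizes $\ip f\cdot$ on $\Gamma$ and maximizes $h-\ip f\cdot$ on $\cPsi(\cD)$. Normalize the edge weights $e^{-f(\phi)}$ by their Perron eigenvalue and eigenvector to get positive transition probabilities $P$. Then $-\ln P-f$ is a constant plus a coboundary, that is, a difference of the values of a vertex function at the two ends of an edge. So $-u-\ip f\cdot$ is constant on $\cPsi(\cD)$. We also have $h=-u-D$, where
\[
D(\eta)=\sum_\phi\eta(\phi)\ln\frac{\eta(\phi)}{\eta(s(\phi))P(\phi)}\geq0 .
\]
Hence $\eta^*$ minimizes $D$ on $\cPsi(\cD)$. The only zero of $D$ there is the stationary edge distribution of $P$. Both claims follow.
\end{IEEEproof}

In particular $C=-u(\eta^*)>0$, and for all $\eta\in\cP(\cD)$,
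\begin{equation}
\label{eq:h}
h(\eta)=C-u(\eta-\eta^*)-D(\eta).
\end{equation}
Define the \emph{centered count} $z(\gamma)=\nu(\gamma)-|\gamma|\eta^*$, which is additive under concatenation. Put $\hG=\Gamma-\eta^*$, a convex set containing $0$. A path $\gamma$ is admissible exactly when $z(\gamma)\in|\gamma|\hG$. Its probability under the chain, given its initial vertex, is
\begin{equation}
\label{eq:tilt}
P(\gamma)=\exp\big(-|\gamma|C+u(z(\gamma))\big).
\end{equation}

Let $L_0\subset\R^\cD$ be the space of vectors with sum zero, and let $L\subseteq L_0$ be its shift-invariant subspace. The dimension $d\geq1$ of $L$ is the number of edges minus the number of vertices. Fix a linear projection $\Pi:L_0\to L$. The vector $z(\gamma)-\Pi z(\gamma)$ depends only on the endpoints of $\gamma$, so it is bounded.

We use the functional central limit theorem for finite irreducible Markov chains. From any initial vertex, the process $\Pi z$, with time divided by $t$ and space by $\sqrt t$, converges weakly to a Brownian motion in $L$. This motion is non-degenerate. Indeed, an additive functional has zero asymptotic variance only if it is a constant plus a coboundary, and then it vanishes on $L$. We choose a Euclidean norm $|\cdot|$ on $L_0$ for which the motion is standard on $L$. The restriction of $u$ to $L$ then has norm $\sqrt V$, where
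\[
V=\lim_{t\to\infty}\frac1t\operatorname{Var}\big(\ln P(\phi_1\phi_2\dots\phi_t)\big)
\]
is the \emph{varentropy} of the chain. By \eqref{eq:h}, $V=0$ exactly when $\eta^*$ maximizes $h$ on all of $\cPsi(\cD)$.

Let $K$ be the closure of $\bigcup_{t>0}t(\hG\cap L)$. This is the tangent cone of $\Gamma\cap\cPsi(\cD)$ at $\eta^*$, and $u\geq0$ on $K$. By solidity we may fix $v\in L$ and $\rho>0$ such that
\begin{equation}
\label{eq:v}
v+r\in\hG\qquad\text{for all }r\in L_0\text{ with }|r|\leq\rho .
\end{equation}
Thus $v\in\sint K$, the interior being taken in $L$. By convexity, $t\hG+t'\hG=(t+t')\hG$, and $t\hG$ increases with $t$.

\begin{lemma}
\label{lem:cone}
(i) There is $c_1$ such that every admissible path $\gamma$ satisfies $\Pi z(\gamma)+c_1v\in(|\gamma|+c_1)\hG\cap L\subseteq K$.

(ii) For every compact $F\subset\sint K$ there is $\epsilon>0$ such that $t(x+r)\in\hG$ whenever $x\in F$, $r\in L_0$, $|r|\leq\epsilon$, and $0\leq t\leq\epsilon$.
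\end{lemma}

\begin{IEEEproof}
For (i), choose $c_1$ such that $|z-\Pi z|\leq c_1\rho$ for all centered counts $z$. Add $c_1v-(z-\Pi z)\in c_1\hG$ to $z\in|\gamma|\hG$. For (ii), let $x\in\sint K$. Then $x-\delta v\in t_0\hG$ for some $\delta,t_0>0$. By \eqref{eq:v}, the ball in $L_0$ of radius $\delta\rho$ about $x$ lies in $(t_0+\delta)\hG$. Cover $F$ by finitely many of these balls with their radii halved.
\end{IEEEproof}

\section{The Sliding-Window System}
\label{sec:window}

Cut a long path into rows of $n$ edges. A window then runs from a position in one row to the same position in the next. The constraint says, roughly, that the walks traced by consecutive rows differ by an element of $K$. By \eqref{eq:tilt}, large differences are penalized through $u$. The penalty balances the cost of keeping the walks apart when the differences have order $n^{1/3}$. This leads to the following problem.

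For $J\geq2$ put
\[
\Omega_J=\{x\in L^J:x_{j+1}-x_j\in\sint K,\ 1\leq j<J\},\qquad U(x)=u(x_J-x_1).
\]
Note that $U\geq0$ on the closure $\overline\Omega_J$. Define
\[
E_J=\inf\Big\{\int\big(\tfrac12|\nabla\psi|^2+U\psi^2\big):\psi\in C_c^\infty(\Omega_J),\ \int\psi^2=1\Big\}.
\]

\begin{theorem}
\label{th:window}
Let $\Gamma$ be closed, convex, and solid on $\cD$. Then the limits
\[
\kappa=\lim_{m\to\infty}m^{2/3}\big(C-\ccap(N_m(\Gamma))\big)=\lim_{J\to\infty}\frac{E_J}{J}
\]
exist, are finite, and are equal. Moreover,
\[
\kappa\geq\tfrac12\,(9\pi^2V)^{1/3},
\]
with equality if $K$ is a half-space or $V=0$.
\end{theorem}

The cone $K$ is a half-space when $\Gamma\cap\cPsi(\cD)$ has a unique supporting hyperplane at $\eta^*$. This holds, for example, when exactly one linear semiconstraint is tight. In the rest of this section, no constant $c$ or $c_i$ depends on $J$.

\subsection{The Eigenvalue Problem}

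For an open set $O\subseteq L^J$, let $\lambda(O)$ be the infimum of $\frac12\int|\nabla\psi|^2$ over $\psi\in C_c^\infty(O)$ with $\int\psi^2=1$. We first show that the two outer coordinates can be pinned at bounded cost.

\begin{lemma}
\label{lem:pin}
For every $J$ there are $y,y'\in L$ and a bounded convex open set $O$ with $\overline O\subset\Omega_J$, such that $|x_1-y|<1$ and $|x_J-y'|<1$ for all $x\in O$, and
\[
\lambda(O)+u(y'-y)\leq E_J+c.
\]
\end{lemma}

\begin{IEEEproof}
Take $\psi$ within $1$ of the infimum that defines $E_J$. Fix a smooth $\chi$ with $\int\chi^2=1$ and compact support in the product of two open unit balls of $L$. Put $\psi_{y,y'}(x)=\psi(x)\chi(x_1-y,x_J-y')$. Since $\int\chi\nabla\chi=0$,
\[
\iint\|\psi_{y,y'}\|_2^2\,dy\,dy'=1,\qquad
\iint\|\nabla\psi_{y,y'}\|_2^2\,dy\,dy'=\|\nabla\psi\|_2^2+\|\nabla\chi\|_2^2 .
\]
On the support of $\psi_{y,y'}$ we have $u(y'-y)\leq U+2\sqrt V$. So for some $y,y'$, the function $\psi_{y,y'}$ is non-zero and
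\[
\frac{\|\nabla\psi_{y,y'}\|_2^2}{2\|\psi_{y,y'}\|_2^2}+u(y'-y)\leq E_J+1+\tfrac12\|\nabla\chi\|_2^2+2\sqrt V .
\]
Let $O$ be a small open neighborhood of the convex hull of its support.
\end{IEEEproof}

\begin{lemma}
\label{lem:eigen}
Let $E_J^0=\frac12\big(9\pi^2VJ(J^2-1)\big)^{1/3}$. Then $E_J\geq E_J^0-c$. If $K$ is a half-space or $V=0$, then $E_J\leq E_J^0$.
\end{lemma}

\begin{IEEEproof}
If $V=0$ then $U=0$ and $\Omega_J$ is a cone, so $E_J=0$ by scaling. Assume $V>0$. The functions $t_j=u(x_j)/\sqrt V$ are orthonormal coordinates on $L^J$. For $w>0$ put
\[
A_w=\{x:t_1<t_2<\dots<t_J<t_1+w\},\qquad
\Psi_w=\prod_{i<j}\sin\frac{\pi(t_j-t_i)}{w}.
\]
The function $\Psi_w$ is positive on $A_w$ and vanishes on its boundary. By the Vandermonde identity it is a constant multiple of
\[
\det\Big[\exp\Big(2\pi\sqrt{-1}\,\big(i-\tfrac{J+1}2\big)\,t_j/w\Big)\Big]_{i,j=1}^J .
\]
Hence $-\frac12\nabla^2\Psi_w=\lambda_w\Psi_w$, where
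\[
\lambda_w=\frac{2\pi^2}{w^2}\sum_{i=1}^J\Big(i-\frac{J+1}{2}\Big)^2=\frac{\pi^2J(J^2-1)}{6w^2}.
\]
The set $A_w$ is the orthogonal product of a bounded simplex and a linear space, along which $\Psi_w$ is constant. So $\Psi_w$ is the principal Dirichlet eigenfunction of the simplex, and $\lambda(A_w)=\lambda_w$. Differentiation gives $\min_w(\lambda_w+w\sqrt V)=E_J^0$.

The set $O$ of Lemma~\ref{lem:pin} lies in $A_w$ for $w=u(y'-y)/\sqrt V+2$. Therefore $E_J+c\geq\lambda_w+(w-2)\sqrt V\geq E_J^0-2\sqrt V$. If $K$ is a half-space, then $K=\{x\in L:u(x)\geq0\}$. In that case $A_w\subseteq\Omega_J$ and $U\leq w\sqrt V$ on $A_w$, so $E_J\leq\lambda_w+w\sqrt V$ for every $w$.
\end{IEEEproof}

\subsection{An Upper Bound on the Capacity}

\begin{lemma}
\label{lem:upper}
For every $J\geq2$, $\ \liminf_m m^{2/3}\big(C-\ccap(N_m(\Gamma))\big)\geq E_J/J$.
\end{lemma}

\begin{IEEEproof}
Run $J$ independent copies of the chain. Let $X(s)\in L^J$ be a starting point $x$ plus the projected centered counts of their first $s$ edges. Define
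\[
A_n(b)=\sup\E\Big[\exp\Big(-\frac1n\sum_{s<b}U(X(s))\Big);\ X(s)\in\overline\Omega_J\text{ for all }s<b\Big],
\]
where the supremum is over $x$ and the initial vertices. Since $U\geq0$ on $\overline\Omega_J$, the Markov property gives $A_n(n)\leq A_n(b)^{\lfloor n/b\rfloor}$.

\emph{Step 1: reduction to $J$ rows.} Let $\gamma$ be a path in $N_m(\Gamma)$ of length $T=aJn$, and let $Z_t$ be the centered count of its first $t$ edges. For $0\leq i<aJ$ and $0\leq s<n$, put $X_i(s)=\Pi Z_{in+s}+ic_1v$. By Lemma~\ref{lem:cone}(i), $X_{i+1}(s)-X_i(s)\in K$. For each $s$, telescoping gives
\[
u(Z_T)=\sum_{i=0}^{aJ-2}u\big(X_{i+1}(s)-X_i(s)\big)+O(n+aJ),
\]
and all terms of the sum are non-negative. Group the rows into $a$ bundles of $J$ consecutive rows. Drop the terms that join different bundles, and average over $s$. This gives
\begin{equation}
\label{eq:tele}
u(Z_T)\geq\sum_{l=0}^{a-1}\frac1n\sum_{s<n}U\big(X_{lJ}(s),\dots,X_{lJ+J-1}(s)\big)-O(n+aJ).
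\end{equation}

By \eqref{eq:tilt}, the number of such paths is $e^{TC}\sum_\gamma P(\gamma)e^{-u(Z_T)}$. Split this sum according to the initial vertex and the count vector of every row. There are at most $n^{caJ}$ choices, and each choice fixes all the points $X_i(0)$. For a fixed choice, insert \eqref{eq:tele}. Then enlarge the sum by keeping only the initial vertices, the starting points, and the constraints within bundles. The enlarged sum factors over the bundles, and is at most $A_n(n)^ae^{O(n+aJ)}$. The limit defining the capacity exists, because $N_m(\Gamma)$ is closed under taking subwords. Letting $a\to\infty$, we obtain
\begin{equation}
\label{eq:red}
\ccap(N_m(\Gamma))\leq C+\frac{\ln A_n(n)}{Jn}+O\Big(\frac{\ln n}{n}\Big).
\end{equation}

\emph{Step 2: passing to Brownian motion.} Let $W$ be a standard Brownian motion in $L^J$ started at $0$, and put
\[
\Phi(\tau)=\sup_{x}\E\Big[\exp\Big(-\int_0^\tau U(x+W_t)\,dt\Big);\ x+W_t\in\Omega_J\text{ for all }t\leq\tau\Big].
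\]
Fix $\tau$ and take $b=\lfloor\tau n^{2/3}\rfloor+1$. We claim that $\limsup_nA_n(b)\leq\Phi(\tau)$.

The process $W^{(n)}_t=n^{-1/3}\big(X(\lfloor tn^{2/3}\rfloor)-X(0)\big)$ does not depend on the starting point. For each of the finitely many choices of initial vertices, Skorokhod's representation couples it with $W$ so that $\sup_{t\leq\tau}|W_t^{(n)}-W_t|\to0$ in probability. Fix $\epsilon>0$, and consider the event that this supremum is less than $\epsilon\rho/2$. On this event, for every $x$,
\[
x+W_t^{(n)}\in\overline\Omega_J\quad\Longrightarrow\quad x+\epsilon(v,2v,\dots,Jv)+W_t\in\Omega_J,
\]
by \eqref{eq:v}. The values of $U$ at these two points differ by at most $cJ\epsilon$. Also, $\frac1n\sum_{s<b}U(X(s))$ is at least $\int_0^\tau U(n^{-1/3}X(0)+W_t^{(n)})\,dt$ when the constraints hold. Hence $A_n(b)\leq e^{cJ\epsilon\tau}\Phi(\tau)+o(1)$, and the claim follows. Consequently
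\begin{equation}
\label{eq:An}
\limsup_n n^{-1/3}\ln A_n(n)\leq\tau^{-1}\ln\Phi(\tau).
\end{equation}

\emph{Step 3: the decay of $\Phi$.} By the Feynman--Kac formula \cite{CZ95}, killing outside $\Omega_J$ and weighting by $\exp(-\int U)$ defines a semigroup on $L^2(\Omega_J)$ whose norm at time $t$ is $e^{-E_Jt}$. Its kernel at time $1$ is dominated by the Gaussian kernel. By Cauchy--Schwarz, the event $|W_\tau|\leq B\tau$ thus contributes at most a constant times $(B\tau)^{dJ/2}e^{-E_J(\tau-1)}$ to $\Phi(\tau)$, where the constant depends on $J$. For $B$ large and fixed, the complementary event has probability at most $e^{-E_J\tau}$ for all large $\tau$. So $\limsup_\tau\tau^{-1}\ln\Phi(\tau)\leq-E_J$. Now combine \eqref{eq:red} and \eqref{eq:An}, and let $\tau\to\infty$.
\end{IEEEproof}

\subsection{A Matching Construction}

Fix $J$, and take $O,y,y'$ from Lemma~\ref{lem:pin}. Pick $\xi=(\xi_1,\dots,\xi_J)\in O$. Choose $c_2$ such that the closed ball in $L$ of radius $4$ about $c_2v$ lies in $\sint K$. Put $g=\xi_J-\xi_1+c_2v$, and extend $\xi$ by $\xi_{i+J}=\xi_i+g$. Then $\xi_{J+1}-\xi_J=c_2v$.

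Let $F$ be the convex hull of that ball and of all differences $x_{j+1}-x_j$ with $x\in\overline O$ and $j<J$. It is a compact subset of $\sint K$, and it contains every $\xi_{i+1}-\xi_i$. Choose $0<\delta\leq1/J$ such that the closed $\delta$-ball about $\xi$ lies in $O$, and the closed $9\delta$-neighborhood $F'$ of $F$ lies in $\sint K$.

Let $o_0,o_1,\dots$ be the vertices of a fixed infinite path. Since $G_\cD$ is strongly connected, there is an integer $c_3$ with the following property. Any vertex that can be reached from $o_t$ in exactly $t'$ steps can be joined to $o_{t+t'+c_3}$ in exactly $c_3$ steps.

\begin{construction}
\label{con:rows}
Fix $\tau>0$. Put $n'=n-c_3$, $b=\lceil\tau n^{2/3}\rceil$, and $l=\lfloor n'/b\rfloor-1$. Row $i\geq1$ is a path of length $n'$ from $o_{(i-1)n}$, followed by a fixed connecting path of length $c_3$ to $o_{in}$. Its position after $s$ edges is
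\[
x_i(s)=\xi_i+n^{-1/3}\,\Pi z(\text{the first $s$ edges of row $i$}).
\]
For $a\geq0$, rows $aJ+1,\dots,aJ+J$ form a bundle, with position $x(s)=(x_{aJ+j}(s)-ag)_{j=1}^J$. The bundle is \emph{good} if:
\begin{enumerate}
\item $x(s)\in O$ for $s\leq lb$, and $|x(s)-\xi|<\delta$ for $s=b,2b,\dots,lb$;
\item for $lb\leq s\leq n'$, $x(s)$ is within $2\delta$ of the point that moves at constant speed from $\xi$ at time $lb$ to $(\xi_2,\dots,\xi_{J+1})$ at time $n'$.
\end{enumerate}
The construction consists of all concatenations of good bundles.
\end{construction}

\begin{lemma}
\label{lem:lower}
For every $J\geq2$, $\ \limsup_m m^{2/3}\big(C-\ccap(N_m(\Gamma))\big)\leq(E_J+c)/J$.
\end{lemma}

\begin{IEEEproof}
We first check that for large $n$ all windows in Construction~\ref{con:rows} are admissible. Consider the window that starts after $s$ edges of row $i$. Its centered count $z$ satisfies
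\[
n^{-1/3}\Pi z=\big(x_{i+1}(s)-x_i(s)\big)+\big(x_i(n)-\xi_{i+1}\big).
\]
The connecting paths move positions by $o(1)$, so the second term has norm at most $3\delta$. Suppose $s\leq lb$. If both rows are in one bundle, the first term is in $F$. If they are in different bundles, then $x_i(s)$ and $x_{i+1}(s)$ are within $2$ of $\xi_i$ and $\xi_{i+1}$, by Lemma~\ref{lem:pin}. The first term is then within $4$ of $c_2v$, so it is again in $F$. If $s>lb$, the first term is within $6\delta$ of a convex combination of $\xi_{i+1}-\xi_i$ and $\xi_{i+2}-\xi_{i+1}$. In all cases $n^{-1/3}\Pi z\in F'$. Since $z-\Pi z$ is bounded, Lemma~\ref{lem:cone}(ii) with $t=n^{-2/3}$ gives $z/n\in\hG$.

Next we count good bundles. Let $p_\tau$ be the transition density of Brownian motion killed on leaving $O$. As $\tau\to\infty$, $e^{\lambda(O)\tau}p_\tau(x,x')$ converges locally uniformly to a positive continuous function on $O\times O$ \cite{CZ95}. We may therefore fix $\tau$ so large that the following holds. From every point of the closed $\delta$-ball about $\xi$, Brownian motion stays in $O$ until time $\tau$ and ends in the open $\delta$-ball with probability greater than $e^{-(\lambda(O)+1/2)\tau}$.

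This event is open in path space, and the set of starting points is compact. By the functional central limit theorem, for large $n$ the corresponding event for $b$ steps of $J$ independent chains has probability at least $e^{-(\lambda(O)+1)\tau}$. The bound is uniform over the starting points and the initial vertices. The second stage lasts between $b$ and $2b$ steps, and Brownian motion stays in any tube about a segment with positive probability. The same argument thus bounds the conditional probability of the second stage from below by a positive number independent of $n$. As $l\tau\leq n^{1/3}$, a random bundle is good with probability at least $\exp\big(-(\lambda(O)+2)n^{1/3}\big)$ for large $n$.

In a good bundle, the projected centered counts of the $J$ paths of length $n'$ sum to $n^{1/3}(g+r)$, where $|r|\leq2J\delta\leq2$. Also $u(g)\leq u(y'-y)+c$. By \eqref{eq:tilt} and Lemma~\ref{lem:pin}, for large $n$ each bundle has at least
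\[
\exp\big(JnC-(\lambda(O)+u(y'-y)+c)\,n^{1/3}\big)\geq\exp\big(JnC-(E_J+c)\,n^{1/3}\big)
\]
good choices. The bundles are chosen independently of one another, and each has length $Jn$. The lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:window}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the lower and upper limits of $m^{2/3}(C-\ccap(N_m(\Gamma)))$ both lie in $[E_J/J,(E_J+c)/J]$, for every $J$. So they coincide, and they equal $\lim_JE_J/J$. Lemma~\ref{lem:eigen} gives the remaining claims.
\end{IEEEproof}

To obtain eventual containment, \cite{EMS18} first shrinks $\Gamma$ by some $\epsilon>0$. The windows in Construction~\ref{con:rows} have frequencies at distance of order $m^{-2/3}$ from the boundary of $\Gamma$. Hence shrinking by $\epsilon=o(m^{-2/3})$ does not change the asymptotics.

\section{Optimal Systems with a Given Window}
\label{sec:opt}

We now allow arbitrary lists of forbidden words.

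\begin{theorem}
\label{th:opt}
Let $\Gamma$ be closed, convex, and solid on $\cD$. Then
\[
\ccap_m^\subseteq(\Gamma)=\frac1m\ln|\cB_m(\Gamma)|+O\Big(\frac{\ln\ln m}{m}\Big).
\]
If $V>0$, then $C-\ccap_m^\subseteq(\Gamma)=\Theta(\ln m/m)$. If $\Gamma\cap\cPsi(\cD)$ is a polytope and $d_0=\dim\{x\in K:u(x)=0\}$, then
\[
\ccap_m^\subseteq(\Gamma)=C-\frac{d-d_0}{2}\cdot\frac{\ln m}{m}+O\Big(\frac{\ln\ln m}{m}\Big).
\]
\end{theorem}

\subsection{Counting Admissible Words}

Let $\Lambda=L\cap\Z^\cD$, a full-rank lattice in $L$. Let $r_0$ be twice the diameter of a fundamental cell. Comparing a convex body with its homothetic copies gives two standard facts. If the body contains a ball of some fixed radius, then every coset of $\Lambda$ has at most $c$ times its volume many points in it. If it contains a ball of radius $r_0$, then every coset also has at least $1/c$ times its volume many points in it. When $t$ is a large multiple of the period of $G_\cD$, closed paths of length $t$ exist, so $\Lambda_t=\{z\in L:t\eta^*+z\in\Z^\cD\}$ is a coset of $\Lambda$.

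\begin{lemma}
\label{lem:types}
The number of paths of length $t\geq1$ with centered count $z$ is at most
\[
c\,t^{-d/2}\exp\big(tC-u(z)-|z|^2/(ct)\big).
\]
If $t$ is large, $z\in\Lambda_t$, and $|z|\leq2\sqrt t$, then at every vertex there are at least $c^{-1}t^{-d/2}\exp(tC-u(z))$ closed paths of length $t$ with centered count $z$.
\end{lemma}

\begin{IEEEproof}
Let $\nu=t\eta^*+z$ and $\eta=\nu/t$. Suppose $\nu$ is positive and satisfies the flow conditions of a path from $a$ to $a'$. Whittle's formula \cite{Whi55} states that the number of such paths is $\prod_o\nu(o)!/\prod_\phi\nu(\phi)!$ times the $(a',a)$ cofactor of $I-\widehat P$. Here $\nu(o)$ counts the edges leaving the vertex $o$, and $\widehat P$ is the empirical transition matrix. By the matrix-tree theorem, the cofactor is bounded above and away from zero for $\eta$ near $\eta^*$. For such $\eta$, Stirling's formula shows that the number is $\Theta(t^{-d/2}e^{th(\eta)})$. For any $\eta$, at most $e^{th(\eta)}$ paths from a given vertex have count $\nu$, since each has probability $e^{-th(\eta)}$ under $\widehat P$.

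It remains to estimate $D$ in \eqref{eq:h}. Near $\eta^*$ we have $D(\eta)\leq c|\eta-\eta^*|^2$, because $D$ is smooth and has its minimum $0$ there. In the other direction, Pinsker's inequality bounds the vector $(\eta(\phi)-\eta(s(\phi))P(\phi))_\phi$ by $c\sqrt{D(\eta)}$. For a path, inflow and outflow of $\eta$ differ by at most $1/t$. These two linear functions of $\eta$ vanish together only at $\eta^*$, so $|\eta-\eta^*|\leq c(\sqrt{D(\eta)}+1/t)$. Both bounds follow. Away from $\eta^*$, the factor $t^{-d/2}$ is absorbed by the term $|z|^2/(ct)$.
\end{IEEEproof}

Define the convex body and the redundancy
\[
Q_t=\{x\in t\hG\cap L:u(x)\leq1,\ |x|\leq\sqrt t\},\qquad
\red(n)=\frac d2\ln n-\ln\vol Q_n .
\]
Note that $Q_t\subseteq Q_{at}\subseteq aQ_t$ for $a\geq1$. For large $t$, the body $Q_t$ contains a fixed small ball about a multiple of $v$. Hence
\begin{equation}
\label{eq:range}
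-c\leq\red(n)\leq\tfrac d2\ln n+c .
\end{equation}

\begin{lemma}
\label{lem:block}
(i) Fix $M>0$. Let $n$ be large, and let $t\in[n/2,n]$ be a multiple of the period. At every vertex there are $\Omega(e^{tC-\red(n)})$ closed paths $\gamma$ of length $t$ such that $z(\gamma)+r\in t\hG$ for all $r\in L_0$ with $|r|\leq M$.

(ii) $\ln|\cB_m(\Gamma)|=nC-\red(n)+O(1)$.
\end{lemma}

\begin{IEEEproof}
(i) Put $a=(r_0+M)/\rho$, and let $Q'$ be the $r_0$-neighborhood in $L$ of $Q_{n/4}+av$. By \eqref{eq:v}, the $M$-neighborhood of $Q'$ in $L_0$ lies in $(n/4+a)\hG\subseteq t\hG$. On $Q'$ we have $u=O(1)$ and $|x|\leq2\sqrt t$. Moreover $Q'$ contains at least $c^{-1}\vol Q_n$ points of $\Lambda_t$. Apply Lemma~\ref{lem:types}.

(ii) For the lower bound, let $t$ be the largest multiple of the period with $t\leq n$. Extend each path from (i) to length $n$. The extensions are admissible if $M$ is a large enough constant.

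For the upper bound, fix the endpoints of an admissible path of length $n$. The vector $x=\Pi z+c_1v$ then determines $z$ and lies in a fixed coset of $\Lambda$. By Lemma~\ref{lem:cone}(i), $x\in2n\hG$ and $u(x)\geq0$. Let $j\geq2$ be the least integer with $u(x)\leq j$ and $|x|\leq j\sqrt n$. Then $x\in jQ_n$, so there are at most $cj^d\vol Q_n$ possible $x$ for each $j$. By Lemma~\ref{lem:types}, each accounts for at most $cn^{-d/2}e^{nC-j/c}$ paths. Summing over $j$ finishes the proof.
\end{IEEEproof}

\subsection{A Marker Construction}

We concatenate blocks of length almost $n$, and make their boundaries visible by a marker. The marker costs about $\ln n$ nats per block. Almost all of this is recovered by letting the block length vary.

Let $\ell$ be the least multiple of the period with $\ell C\geq\ln n+(d+2)\ln\ln n$. Pick $z_0\in\Lambda_\ell$ with $|z_0|\leq r_0$. By Lemma~\ref{lem:types}, at least $c^{-1}\ell^{-d/2}e^{\ell C}$ closed paths of length $\ell$ have centered count $z_0$. By the same lemma, at most $c\ell e^{\ell C/2}$ of them are proper powers. View the others as words over $\cD$. The lexicographically least rotation of such a word is \emph{unbordered}, meaning that two distinct occurrences of it never overlap \cite{Lot83}. Rotation preserves the count. So for large $n$ some vertex $o$ carries at least $c^{-1}\ell^{-d/2-1}e^{\ell C}\geq2n$ unbordered closed paths of length $\ell$ with centered count $z_0$. We call them \emph{candidates}.

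Consider the paths at $o$ given by Lemma~\ref{lem:block}(i) with $M=r_0+1$, for all multiples $t$ of the period with
\[
n-2\ell-n/\ln n\leq t\leq n-2\ell .
\]
Give such a path the weight $e^{-tC}$. The total weight is at least $c^{-1}(n/\ln n)e^{-\red(n)}$. Each path contains at most $n$ candidates. By averaging, some candidate $\beta$ is absent from paths that carry at least half of the weight. Let $\cM$ be the set of these paths. Then
\begin{equation}
\label{eq:kraft}
\sum_{\gamma\in\cM}e^{-C|\beta\gamma|}\geq e^{-\red(n)-O(\ln\ln n)}.
\end{equation}

\begin{construction}
\label{con:marker}
Allow a word of length $m$ if it is a path in $G_\cD$, it contains $\beta$, and, in case it begins with $\beta$, it begins with $\beta\gamma\beta$ for some $\gamma\in\cM$. Let $S_m$ be the system with window $m$ that forbids all other words.
\end{construction}

\begin{lemma}
\label{lem:marker}
For large $m$, $\ S_m\subseteq^e\cB(\Gamma)$ and $\ccap(S_m)\geq C-\big(\red(n)+O(\ln\ln n)\big)/n$.
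\end{lemma}

\begin{IEEEproof}
A long path in $S_m$ has $\beta$ in its first window. By induction, it consists of at most $n$ edges, then blocks $\beta\gamma$ with $\gamma\in\cM$, and then at most $n$ edges. The two end pieces have total centered count $O(n)$. If there are enough blocks, we can share this count equally among them, giving each a vector of norm at most $1$. By the choice of $M$, the centered count of $\beta\gamma$ plus its share lies in $|\gamma|\hG$. Adding over the blocks shows that the path is admissible.

Conversely, consider any concatenation of blocks. The marker is unbordered and is absent from the paths in $\cM$, so it occurs only at the beginnings of blocks. The concatenation is therefore uniquely decipherable. Since $|\beta\gamma\beta|\leq n$, all its windows are allowed. Hence $\ccap(S_m)\geq C'$, where $C'$ solves $\sum_{\gamma\in\cM}e^{-C'|\beta\gamma|}=1$. Every block has length at least $n(1-2/\ln n)$. If $C'<C$, then \eqref{eq:kraft} gives
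\[
(C-C')\,n\,(1-2/\ln n)\leq\red(n)+O(\ln\ln n).
\]
The bound now follows from \eqref{eq:range}.
\end{IEEEproof}

\subsection{The Converse}

A system with window $m$ cannot see across a separator of $n$ edges. The piece between two separators may thus be exchanged for any other piece that fits. If the count of that piece were too variable, exchanges could push a long word out of $\Gamma$. Keeping the count under control costs entropy.

\begin{lemma}
\label{lem:converse}
If $S$ has window $m$ and $S\subseteq^e\cB(\Gamma)$, then $\ccap(S)\leq C-\big(\red(n)-O(\ln\ln n)\big)/n$, uniformly in $S$.
\end{lemma}

\begin{IEEEproof}
We may assume that $S$ is infinite. By the variational principle for shifts of finite type, there is a stationary process with entropy rate $\ccap(S)$ all of whose words lie in $S$. It is a random path in $G_\cD$, with some edge distribution $\eta\in\cPsi(\cD)$. Put $b=\lceil n/\ln n\rceil$. Cut the path as $Y_0X_0Y_1X_1Y_2\dots$, where each $Y_i$ has $n$ edges and each $X_i$ has $b$ edges. Write
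\[
z=z(X_0),\qquad\sigma^2=\frac{\E|z|^2}{b},\qquad x=(n+b)(\eta-\eta^*),\qquad\theta=u(x).
\]

\emph{Step 1: exchanging pieces.} Draw $X_i'$ from the conditional law of $X_i$ given $(Y_i,Y_{i+1})$, independently of everything else given that pair. Let $\zeta_i=z(X_i')-z(X_i)$ and $\zeta=\zeta_0$. The pieces $X_i$ and $X_i'$ have the same length and endpoints, so $\zeta_i\in\Lambda$. The law of $\zeta$ is symmetric.

Replacing any collection of the $X_i$ by the $X_i'$ leaves the path in $S$. Indeed, a window that meets the $i$th piece lies between the beginning of $Y_i$ and the end of $Y_{i+1}$. All sufficiently long paths obtained in this way are admissible. By convexity, their expected frequencies lie in $\Gamma$.

Fix a linear functional $f$ on $L$, and put $y=\E[\zeta;f(\zeta)>0]$. Then $\E|f(\zeta)|=2f(y)$. Replace exactly those $X_i$ with $f(\zeta_i)>0$, and let the length tend to infinity. As $\Gamma$ is closed, we get $\eta+y/(n+b)\in\Gamma$. Replacing the other pieces instead gives $\eta-y/(n+b)\in\Gamma$. Hence
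\[
x\pm y\in2n\hG\cap L .
\]
The two numbers $u(x\pm y)$ are non-negative and sum to $2\theta$. So $\theta\geq0$ and $u(x\pm y)\leq2\theta$. Further, $x=\frac{n+b}b\E z$ and $|y|\leq2\E|z|$, which gives $|x\pm y|\leq4\sigma\sqrt{n\ln n}$. It follows that
\[
x\pm y\in aQ_n,\qquad\text{where }a=2+2\theta+4\sigma\sqrt{\ln n}.
\]

Let $\|\cdot\|$ be the norm on $L$ with unit ball $Q_n-Q_n$. We have shown that $\|2y\|\leq a$. Therefore $\E|f(\zeta)|\leq a$ for every $f$ of dual norm $1$. By Auerbach's lemma, there are $d$ such functionals with $\|\cdot\|\leq\sum_{i=1}^d|f_i(\cdot)|$. We conclude that $\E\|\zeta\|\leq da$.

\emph{Step 2: the entropy of the count.} The Rogers--Shephard inequality \cite{RS57} states that $\vol(Q_n-Q_n)\leq\binom{2d}d\vol Q_n$. Counting lattice points in dilates of the unit ball then gives $\sum_{w\in\Lambda}e^{-\|w\|/a}\leq ca^d\vol Q_n$. Let $H$ denote Shannon entropy. By conditional independence and Gibbs' inequality,
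\begin{equation}
\label{eq:Hz}
H(z\mid Y_0,Y_1)=H(\zeta\mid Y_0,Y_1,X_0')\leq H(\zeta)\leq\ln\vol Q_n+d\ln a+c .
\end{equation}

\emph{Step 3: the entropy of the process.} By stationarity,
\[
(n+b)\,\ccap(S)\leq H(X_0,Y_1\mid Y_0)\leq H(Y_1)+H(z\mid Y_0,Y_1)+H(X_0\mid z).
\]
Gibbs' inequality with \eqref{eq:tilt}, and Lemma~\ref{lem:types}, respectively give
\begin{align*}
H(Y_1)&\leq nC-n\,u(\eta-\eta^*)+c,\\
H(X_0\mid z)&\leq bC-b\,u(\eta-\eta^*)-\tfrac d2\ln b-\sigma^2/c+c .
\end{align*}
Together with \eqref{eq:Hz}, these imply
\[
(n+b)\big(C-\ccap(S)\big)\geq\red(n)-\tfrac d2\ln\ln n+\big(\theta+\sigma^2/c-d\ln a\big)-c .
\]
The last bracket is at least $-\frac d2\ln\ln n-c$ for all $\theta,\sigma\geq0$. Finally, $\red(n)\,b/n=O(1)$ by \eqref{eq:range}, so $n+b$ may be replaced by $n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:opt}]
The first formula follows from Lemmas~\ref{lem:block}(ii), \ref{lem:marker}, and~\ref{lem:converse}. If $V>0$, then $Q_n$ lies in a slab of bounded width and in a ball of radius $\sqrt n$. Hence $\red(n)\geq\frac12\ln n-c$, which with \eqref{eq:range} gives the second claim.

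For a polytope and large $n$, we have $Q_n=\{x\in K:u(x)\leq1,\ |x|\leq\sqrt n\}$. The cone $K$ is generated by its face $K_0=\{x\in K:u(x)=0\}$ and finitely many vectors with $u>0$. So $Q_n$ lies within a bounded distance of $K_0$. It also contains the sum of a fixed small ball and $\{x\in K_0:|x|\leq\sqrt n/2\}$. Thus $\vol Q_n=\Theta(n^{d_0/2})$.
\end{IEEEproof}

\subsection{Removing the Fatness Assumption}
\label{sec:all}

We now drop the standing assumptions. For $\Gamma\subseteq\cP(\Sigma^k)$, put $\Gamma_\cD=\Gamma\cap\cP(\cD)$. Let $\mathfrak D(\Gamma)$ be the family of sets $\cD$ such that $\Gamma_\cD$ is solid on $\cD$.

\begin{theorem}
\label{th:all}
Let $\Gamma\subseteq\cP(\Sigma^k)$ be closed and convex. If $\mathfrak D(\Gamma)$ is empty, then every fully constrained system eventually contained in $\cB(\Gamma)$ is finite. Otherwise,
\[
\ccap_m^\subseteq(\Gamma)=\max_{\cD\in\mathfrak D(\Gamma)}\frac1m\ln|\cB_m(\Gamma_\cD)|+O\Big(\frac{\ln\ln m}{m}\Big).
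\]
In particular, $\ccap_m^\subseteq(\Gamma)$ tends to $\max_{\cD\in\mathfrak D(\Gamma)}\ccap(\cB(\Gamma_\cD))$.
\end{theorem}

\begin{IEEEproof}
We show that $\ccap_m^\subseteq(\Gamma)=\max_{\cD\in\mathfrak D(\Gamma)}\ccap_m^\subseteq(\Gamma_\cD)$, where an empty maximum is $-\infty$. The inequality $\geq$ is clear. For the other, let $S\subseteq^e\cB(\Gamma)$ be an infinite system with window $m$. Its allowed words of length $m$ are the edges of a graph on $\Sigma^{m-1}$. Take a strongly connected component $G$ of this graph with capacity $\ccap(S)$, and let $\cD$ be the set of $k$-suffixes of the edges of $G$. Then $G_\cD$ is strongly connected. The system that allows only the edges of $G$ is eventually contained in $\cB(\Gamma_\cD)$. It remains to show that $\Gamma_\cD$ is solid on $\cD$.

Suppose it is not. Then there is a non-zero $f\in\R^\cD$ with $\ip f\cdot\leq0$ on $\Gamma_\cD$ and $\ip f\cdot=0$ on $\Gamma_\cD\cap\cPsi(\cD)$. Indeed, if $\Gamma_\cD$ has empty interior, take a hyperplane that contains it. Otherwise, take a hyperplane that contains all shift-invariant vectors and misses the interior.

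Label each edge of $G$ by the value of $f$ on its $k$-suffix. Since $\Gamma$ is closed, every closed path in $G$ has its $k$-frequencies in $\Gamma_\cD\cap\cPsi(\cD)$, and so its labels sum to zero. Hence there is a function $\Psi$ on the vertices such that every path from $a$ to $a'$ has label sum $\Psi(a')-\Psi(a)$. Any $a$ and $a'$ are joined by arbitrarily long paths. The $k$-suffixes along such a path spell an admissible word, so $\Psi(a')\leq\Psi(a)$. Thus $\Psi$ is constant and $f=0$, a contradiction.

Now apply Theorem~\ref{th:opt} to each $\cD\in\mathfrak D(\Gamma)$. If $G_\cD$ is a single cycle, then all its long paths are admissible. In that case $\ccap_m^\subseteq(\Gamma_\cD)=0$ and $1\leq|\cB_m(\Gamma_\cD)|\leq|\cD|$ for large $m$, so the formula holds trivially.
\end{IEEEproof}

\subsection{Three Short Case Studies}

\emph{A weight constraint.} Let $\Sigma=\{0,1\}$, $k=1$, and $\Gamma=\{\mu:\mu(1)\leq p\}$, with $0<p<\frac12$. Then $N_m(\Gamma)$ consists of the words with at most $pm$ ones in every window. Here $C=-p\ln p-(1-p)\ln(1-p)$, and the chain is i.i.d. Our results give
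\begin{align*}
\ccap(N_m(\Gamma))&=C-\frac{1+o(1)}{2}\Big(\frac{3\pi\sqrt{p(1-p)}}{m}\,\ln\frac{1-p}{p}\Big)^{2/3},\\
\ccap_m^\subseteq(\Gamma)&=C-\frac{\ln m}{2m}+O\Big(\frac{\ln\ln m}{m}\Big).
\end{align*}
To come within $\epsilon$ of capacity, the sliding-window system needs a window of order $\epsilon^{-3/2}$. A window of order $\epsilon^{-1}\ln(1/\epsilon)$ is necessary and sufficient for the best system. The same orders hold for the constraint $\mu(11)\leq0.205$ studied in \cite{EMS18}.

\emph{A corner.} Impose the weight constraint on both coordinates of $\Sigma=\{0,1\}^2$. The sliding-window system is a product, so $\kappa$ doubles. The varentropy also doubles, which multiplies $\frac12(9\pi^2V)^{1/3}$ by only $2^{1/3}$. So the inequality in Theorem~\ref{th:window} can be strict.

\emph{An equality constraint.} Let $\Sigma=\{0,1,2,3\}$, $k=1$, and $\Gamma=\{\mu:\mu(0)=\mu(1)\}$. Then $\ccap(\cB(\Gamma))=\ln4$. But $\mathfrak D(\Gamma)$ consists of the non-empty subsets of $\{2,3\}$, so $\ccap_m^\subseteq(\Gamma)=\ln2$ for all $m$. The loss arises because all long words must be admissible. A block code that is checked only at block boundaries is not subject to it.

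\section{Conclusions and Discussion}
\label{sec:conc}

We have replaced the limit theorem of \cite{EMS18} by two sharp estimates. Enforcing the semiconstraints in every window costs $(\kappa+o(1))m^{-2/3}$. The unavoidable cost of a window of length $m$ is much smaller: up to $O(\ln\ln m/m)$, it is the redundancy of the admissible words of length $m$.

Some questions remain. At a general corner of $\Gamma$ we know $\kappa$ only through the bounds $E_J/J\leq\kappa\leq(E_J+c)/J$, and not in closed form. We do not know whether the term $\ln\ln m/m$ in Theorem~\ref{th:opt} is really present. Finally, we have measured complexity by the window length. The optimal trade-off between the rate and the number of encoder states is not settled here.

\begin{thebibliography}{99}

\bibitem{CZ95}
K.~L. Chung and Z.~Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}. Springer, 1995.

\bibitem{CFKS87}
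H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon, \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem{EMS16}
O.~Elishco, T.~Meyerovitch, and M.~Schwartz, ``Semiconstrained systems,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, no.~4, 2016.

\bibitem{EMS18}
O.~Elishco, T.~Meyerovitch, and M.~Schwartz, ``Encoding semiconstrained systems,'' arXiv:1601.05594. Journal version: ``On encoding semiconstrained systems,'' \emph{IEEE Trans. Inform. Theory}, vol.~64, no.~4, 2018. Our comparisons refer to the arXiv version.

\bibitem{Gil60}
E.~N. Gilbert, ``Synchronization of binary messages,'' \emph{IRE Trans. Inform. Theory}, vol.~6, 1960.

\bibitem{HW96}
D.~G. Hobson and W.~Werner, ``Non-colliding Brownian motions on the circle,'' \emph{Bull. London Math. Soc.}, vol.~28, 1996.

\bibitem{IVW18}
D.~Ioffe, Y.~Velenik, and V.~Wachtel, ``Dyson Ferrari--Spohn diffusions and ordered walks under area tilts,'' \emph{Probab. Theory Related Fields}, vol.~170, 2018.

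\bibitem{KM59}
S.~Karlin and J.~McGregor, ``Coincidence probabilities,'' \emph{Pacific J. Math.}, vol.~9, 1959.

\bibitem{KN96}
A.~S. Khayrallah and D.~L. Neuhoff, ``Coding for channels with cost constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~42, no.~3, 1996.

\bibitem{Kra21}
G.~Kramer, ``Divergence scaling for distribution matching,'' in \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2021, pp. 1159--1163.

\bibitem{LM95}
D.~Lind and B.~Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{Lot83}
M.~Lothaire, \emph{Combinatorics on Words}. Addison-Wesley, 1983.

\bibitem{MJKL26}
P.~Mishra, S.~Jaggi, N.~Kashyap, and M.~Langberg, ``Error-correcting weakly constrained codes: Constructions and achievable rates,'' arXiv:2605.09113, 2026.

\bibitem{Nau65}
J.~I. Naus, ``The distribution of the size of the maximum cluster of points on a line,'' \emph{J. Amer. Statist. Assoc.}, vol.~60, 1965.

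\bibitem{NCI20}
T.~T. Nguyen, K.~Cai, and K.~A.~S. Immink, ``Efficient design of subblock energy-constrained codes and sliding window-constrained codes,'' arXiv:2009.09558, 2020.

\bibitem{PT79}
V.~L. Pokrovsky and A.~L. Talapov, ``Ground state, spectrum, and phase diagram of two-dimensional incommensurate crystals,'' \emph{Phys. Rev. Lett.}, vol.~42, 1979.

\bibitem{QYS13}
M.~Qin, E.~Yaakobi, and P.~H. Siegel, ``Time-space constrained codes for phase-change memories,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, no.~8, 2013.

\bibitem{Roc70}
R.~T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{RS57}
C.~A. Rogers and G.~C. Shephard, ``The difference body of a convex body,'' \emph{Arch. Math.}, vol.~8, 1957.

\bibitem{SG17}
P.~Schulte and B.~C. Geiger, ``Divergence scaling of fixed-length, binary-output, one-to-one distribution matching,'' arXiv:1701.07371, 2017.

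\bibitem{She71}
L.~A. Shepp, ``First passage time for a particular Gaussian process,'' \emph{Ann. Math. Statist.}, vol.~42, 1971.

\bibitem{TMV18}
A.~Tandon, M.~Motani, and L.~R. Varshney, ``Are RLL codes suitable for simultaneous energy and information transfer?'' arXiv:1807.09040, 2018.

\bibitem{Whi55}
P.~Whittle, ``Some distribution and moment formulae for the Markov chain,'' \emph{J. Roy. Statist. Soc. Ser. B}, vol.~17, 1955.

\end{thebibliography}

\end{document}
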